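\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{stat}{Statement}

\begin{document}
\sloppy
\title{On the classification of 2-diffeomorphisms with one-dimensional basic sets and finitely many moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grines, Pochinka and van Strien attached a scheme to each diffeomorphism in a class $\Psi$ of $\Omega$-stable surface diffeomorphisms. They stated that equivalent schemes give conjugate diffeomorphisms, and that the converse holds under an irrationality assumption. We give a short proof of this classification, based on a first-order criterion for extending a conjugacy across a saddle. The statement needs a correction: the moduli must be compared along all closed chains of tangencies, and we give a counterexample to the printed version. Once corrected, the scheme is a complete invariant on the whole of $\Psi$, with no irrationality assumption.
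\end{abstract}

\section{Introduction and statement of the results}

A topological classification of surface diffeomorphisms has to record the dynamics on the basic sets and the pattern in which invariant manifolds meet (see \cite{BL,Gr97,GMP} for the structurally stable case). J.~Palis \cite{Pa} found that a one-sided tangency adds a real invariant, called a {\em modulus}, and W.~de~Melo \cite{Me} developed this further. W.~de~Melo and S.~van~Strien \cite{MS} described the $\Omega$-stable diffeomorphisms near which finitely many moduli suffice. Diffeomorphisms that need not be close were compared by T.~Mitryakova and O.~Pochinka \cite{MP}, for a class with finite non-wandering set. V.~Grines, O.~Pochinka and S.~van~Strien \cite{GPS} then admitted one-dimensional attractors and repellers. Their main theorem is the subject of this paper.

Let $f$ be an orientation-preserving $C^2$-diffeomorphism of a closed oriented surface $M^2$. Suppose it is $\Omega$-stable, that is, it satisfies Axiom~A and has no cycles. A basic set is {\em trivial} if it is a periodic orbit, and a {\em saddle} will mean a saddle point of a trivial basic set. A point is {\em heteroclinic} if it lies on the stable and unstable manifolds of two different basic sets, neither of which is a sink or a source. A tangency has {\em finite order} if, in coordinates where one curve is the $s$-axis, the other is the graph of $Cs^n(1+o(1))$ with $C\ne0$ and $n$ an integer. This property survives $C^1$ changes of coordinates.

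\begin{stat}[Finitely many moduli, \cite{MS}]\label{finite}
The diffeomorphism $f$ has finitely many moduli if and only if:

(1) stable and unstable manifolds are transverse unless both belong to trivial basic sets;

(2) the tangencies form finitely many orbits and have finite order;

(3) if $W^u_p$ is tangent to $W^s_q$, then $W^s_p$ and $W^u_q$ contain finitely many heteroclinic orbits;

(4) through each point of tangency passes a transversal arc, neither half of which meets both stable and unstable manifolds of saddle type;

(5) if $W^u_p$ is tangent to $W^s_q$ and $W^u_q$ to $W^s_r$, then $W^s_p$ and $W^u_r$ contain no heteroclinic points.
\end{stat}

\begin{defi}[The classes $\Psi$ and $\Psi^*$]\label{class}
We write $f\in\Psi$ if $f$ has finitely many moduli, its non-trivial basic sets are one-dimensional, and no saddle has heteroclinic points on both of its invariant manifolds. We write $f\in\Psi^*$ if, in addition, $\ln|\lambda_p|/\ln|\mu_q|$ is irrational whenever $W^u_p$ is tangent to $W^s_q$. Here $\lambda$ and $\mu$ denote the contracting and expanding multipliers.
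\end{defi}

Theorem 2 of \cite{GPS} asserts that diffeomorphisms from $\Psi$ with equivalent schemes are conjugate, and that the converse holds in $\Psi^*$. As printed, the first assertion is false. For this reason our Definition~\ref{eqv} of equivalence differs from \cite[Definition 7]{GPS} in two ways.

(i) The transition derivatives $\tau_a$ are compared along every closed chain of one-sided tangencies. In \cite{GPS} they are compared only for two tangencies of the same pair of manifolds. This makes no difference if the pairs of tangent manifolds form a forest.

(ii) Two requirements which that definition omits, but which Steps 1 and 4 of the proof in \cite{GPS} use, are written out. The homeomorphism of orbit spaces lifts to a conjugacy, and the isomorphisms attached to non-trivial basic sets preserve orientation.

\begin{theo}[Classification in $\Psi$]\label{main}
Diffeomorphisms $f,f'\in\Psi$ are topologically conjugate if and only if their schemes are equivalent for some choice of orientations of the surfaces.
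\end{theo}

\begin{theo}[The correction is needed]\label{example}
There are non-conjugate diffeomorphisms of the sphere in $\Psi^*$ whose schemes are equivalent in the sense of \cite{GPS}, with the requirements (ii) satisfied.
\end{theo}

Thus Theorem~\ref{main} gives both parts of the corrected theorem, and extends the converse from $\Psi^*$ to $\Psi$.

The proof in \cite{GPS}, the only one we know, builds compatible invariant foliations around saddles, tangencies and attractors, and repeatedly adjusts a map to them. It refers to \cite{MP} for continuity at the tangencies and to \cite{MS,MP} for the invariance of the moduli. We construct no foliations. A conjugacy extends across a saddle exactly when it transforms one function correctly to first order (Lemma~\ref{ext}). To first order, every heteroclinic intersection is a cross or a fold (Lemma~\ref{fold}). These two lemmas give both directions of the theorem, and the gluing is done by linear interpolation and the uniqueness of collars.

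Several ideas are borrowed. Schemes and the use of power maps on separatrices come from \cite{Me,MP,GPS}. Comparing the distances to two tangent manifolds goes back to \cite{Pa,Me}. The trapping argument in Section~\ref{sep} is a form of the one in \cite{Gr97} and \cite[Section 3]{GPS}. The averaging that removes irrationality imitates the proof that rotation numbers are invariant. To our recollection, invariants of cycles of tangencies already occur in the local theory of \cite{MS}, and we claim no priority for them.

\section{Description of the diffeomorphisms from $\Psi$}\label{descr}

Throughout, a prime marks the corresponding object for $f'$.

\subsection{The dynamics on a one-dimensional basic set}

A one-dimensional basic set is an attractor or a repeller \cite{Pl}. We speak of an attractor $\Lambda$; for repellers, replace $f$ by $f^{-1}$. A {\em gap} is a connected component of $W^s_x\setminus\Lambda$, where $x\in\Lambda$. The two statements below are the classical facts on which \cite[Section 2.1]{GPS} also rests.

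\begin{stat}[Structure of the basin, \cite{NP,Pl,Gr75}; see \cite{GMP}]\label{basin}
$ $

1) The set $\Lambda$ contains the unstable manifolds of its points. Its stable manifolds foliate the open set $W^s_\Lambda$ and vary continuously in the $C^1$ topology.

2) The unbounded gaps are stable separatrices $\ell_b$, one for each point $b$ of a finite non-empty set of periodic points, the {\em boundary points}.

3) The bounded gaps fill disjoint open {\em strips}. The ends of the gaps of a strip run through two unstable separatrices of boundary points, its {\em sides}. With its sides, the strip is the product of either side and a closed gap.

4) Each unstable separatrix of a boundary point $b$ is a side of exactly one strip. This strip fills the quadrant at $b$ between the separatrix and $\ell_b$.
\end{stat}

Direct the unstable separatrices away from their periodic points. Exactly one side of a strip has the strip on its right. Hence the strips can be denoted by $D_b$, this side being $e_b\subset W^u_b$. Let $\pi:D_b\to e_b$ be the projection along the gaps.

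Let $L$ be a periodic component of $\Lambda$ and $g$ the first return map of $f$ to $L$. The {\em support} of $L$ is a compact trapping surface which is a deformation retract of the basin of $L$. Realize its universal cover in the hyperbolic plane. A lift $\bar g$ induces an automorphism $T_{\bar g}$ of the covering group $\mathbb G_L$. The lifted invariant manifolds converge to ideal points at all their ends, except for the ends along the $\ell_b$.

\begin{stat}[Conjugacy on the attractor, \cite{Gr99}]\label{alg}
An isomorphism $\psi:\mathbb G_L\to\mathbb G_{L'}$ with $\psi T_{\bar g}=T_{\bar g'}\psi$ induces a homeomorphism $\psi^*$ of the ideal boundaries. There is a unique homeomorphism $\theta:L\to L'$ with a lift that moves the ideal points of stable and unstable manifolds by $\psi^*$. It satisfies $\theta g=g'\theta$.
\end{stat}

We say that $\psi$ {\em preserves orientation} if $\psi^*$ preserves the cyclic order. This order determines the order in which lifted unstable manifolds cross a lifted stable one, and it distinguishes left from right. So in this case $\theta$ takes boundary points to boundary points, $e_b$ to $e_{\theta(b)}$, and the two ends of a bounded gap to the two ends of a bounded gap.

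\subsection{The moduli}

Let $\Omega^{1u}$ be the set of saddles with a heteroclinic point on the unstable manifold, and $\Omega^{1s}$ the set of the other saddles. The letters $p$ and $q$ will denote points of $\Omega^{1u}$ and $\Omega^{1s}$ respectively, and $\sigma$ a point of either set. By Definition~\ref{class}, the stable separatrices of $p$ lie in basins of sources, and the unstable separatrices of $q$ lie in basins of sinks.

By Hartman's theorem \cite{Ha}, a saddle $\sigma$ of period $k_\sigma$ has a $C^1$ chart in which $f^{k_\sigma}(x,y)=(\mu_\sigma x,\lambda_\sigma y)$. Set
$$\gamma_p=W^u_p\setminus p,\quad u_p=y,\quad \nu_p=|\lambda_p|^{1/k_p};\qquad
\gamma_q=W^s_q\setminus q,\quad u_q=x,\quad \nu_q=|\mu_q|^{1/k_q}.$$
We carry one chart around each periodic orbit by $f$ and rescale, so that
\begin{equation}\label{hom}
u_{f(\sigma)}\circ f=\pm\nu_\sigma u_\sigma .
\end{equation}
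This relation extends $u_\sigma$ to a $C^1$ function near $\gamma_\sigma$, which vanishes on $\gamma_\sigma$ and has non-zero differential. The recipe used for $p$ also gives $\nu_b$ and $u_b$ for a boundary point $b$ of an attractor. We take $u_b>0$ on $\ell_b$.

At a point of tangency $a\in\gamma_p\cap\gamma_q$ define $\tau_a\neq0$ by
$$du_p=\tau_a\,du_q .$$
Let $\mathcal A$ be the set of one-sided tangencies. Regard the saddles as the vertices of a bipartite graph, in which each $a\in\mathcal A\cap\gamma_p\cap\gamma_q$ is an edge joining $p$ to $q$. A {\em closed chain} is a closed edge path $a_1,\dots,a_{2n}$ in this graph.

\subsection{The intersection pattern and the scheme}

Let $A_f$ be the union of the sinks, the non-trivial attractors and the manifolds $W^u_q$. Let $R_f$ be the union of the sources, the non-trivial repellers and the manifolds $W^s_p$. By the filtration theorem \cite[Chapter 2]{Sh}, $A_f$ is an attractor with dual repeller $R_f$. So $f$ acts freely and properly discontinuously on
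$$V_f=M^2\setminus(A_f\cup R_f),$$
and $\hat V_f=V_f/f$ is a closed surface. The separatrices forming the $\gamma_\sigma$ lie in $V_f$ and project to simple closed curves. By Statement~\ref{finite}, the intersections of these curves are isolated, hence finite in number.

\begin{defi}[The scheme]
The scheme of $f\in\Psi$ consists of the covering $V_f\to\hat V_f$, the projections of the curves $\gamma_\sigma$ and $\ell_b$, the automorphisms $T_{\bar g}$, and the numbers $\lambda_p,\mu_q,\tau_a$ for $a\in\mathcal A\cap\gamma_p\cap\gamma_q$.
\end{defi}

\begin{defi}[Equivalent schemes]\label{eqv}
Two schemes are equivalent if some orientation-preserving homeomorphism $\hat V_f\to\hat V_{f'}$ has a lift $\varphi:V_f\to V_{f'}$ with $\varphi f=f'\varphi$ and the following properties.

1) There are bijections $\sigma\mapsto\sigma'$ of $\Omega^{1u}$ onto $\Omega'^{1u}$ and of $\Omega^{1s}$ onto $\Omega'^{1s}$ with $\varphi(\gamma_\sigma)=\gamma_{\sigma'}$. We set $\rho_\sigma=\ln\nu_{\sigma'}/\ln\nu_\sigma$.

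2) There are bijections $\Lambda\mapsto\Lambda'$ between the non-trivial attractors and between the non-trivial repellers. For each $\Lambda$ there are periodic components $L\subset\Lambda$, $L'\subset\Lambda'$ and an orientation-preserving $\psi$ as in Statement~\ref{alg} such that $\varphi(\ell_b)=\ell_{\theta(b)}$ for all boundary points $b\in L$.

3) If $a\in\mathcal A\cap\gamma_p\cap\gamma_q$, then $\rho_p=\rho_q$. We set
$\delta(a)=\ln|\tau_{\varphi(a)}|-\rho_p\ln|\tau_a|$.

4) For each closed chain, $\delta(a_1)-\delta(a_2)+\dots-\delta(a_{2n})=0$.
\end{defi}

In \cite{GPS} a finite cover of $\hat V_f$ is used, together with the map induced on it by $f$; the lift $\varphi$ is the same. Condition 3) says that $\ln|\lambda_p|/\ln|\mu_q|$ is preserved. For $n=1$, condition 4) says that $|\tau_{a_2}/\tau_{a_1}|^{1/\ln|\mu_q|}$ is preserved. This case is what conditions 4) and 5) of \cite[Definition 7]{GPS} express in the orbit space, with winding numbers keeping track of the lift.

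A function on the edges of a graph whose sums along closed paths vanish is a coboundary. So condition 4) holds if and only if there are numbers $c_\sigma>0$ with
\begin{equation}\label{cob}
\delta(a)=\ln c_p-\ln c_q\qquad\text{for all } a\in\mathcal A\cap\gamma_p\cap\gamma_q .
\end{equation}
By (\ref{hom}) we have $|\tau_{f(a)}|=|\tau_a|\nu_p/\nu_q$, so $\delta(f(a))=\delta(a)$. Taking geometric means, we may therefore choose $c_\sigma$ constant on each periodic orbit.

\section{Separability of one-dimensional attractors and repellers}\label{sep}

\begin{lemm}\label{strips}
Let $\Lambda$ be a non-trivial attractor of $f\in\Psi$ and $V_\Lambda=W^s_\Lambda\setminus\Lambda$.

1) The set $V_\Lambda$ is a union of components of $V_f$, each containing some $\ell_b$.

2) It does not meet the unstable manifolds of non-trivial repellers.

3) A separatrix of a saddle which meets $V_\Lambda$ lies in one strip and crosses each gap of that strip exactly once.

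The dual assertions hold for repellers.
\end{lemm}

\begin{demo}
The set $V_\Lambda$ is an open subset of $V_f$ with compact quotient, and every strip adjoins some $\ell_b$. This gives 1).

We claim that $\ell_b$ meets no manifold $W^u_y$, where $y$ is a saddle or a point of a non-trivial repeller. Otherwise, follow the arc $J\subset W^u_y$ from a point of $\ell_b$ to $y$. It misses $\Lambda$, and in $V_\Lambda$ it is transverse to the gaps by Statement~\ref{finite}. So it enters a strip with a side $e\subset W^u_b$, and its projection to $e$ moves monotonically away from $b$. Fix a gap that $J$ has crossed, and let $D^+$ be the union of this gap and all those beyond it. The set $D^+$ is covered by the forward iterates of a compact rectangle in $W^s_\Lambda$, so $D^+\cup\Lambda$ is compact. Thus $J$ could leave $D^+$ only by returning through the fixed gap, which monotonicity forbids. Hence $y\in D^+$, which is absurd.

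If 2) failed, then by 1) and its dual some $\ell_b$ would lie in the basin of a non-trivial repeller, contrary to the claim. A separatrix as in 3) is unstable, so it lies in $V_f$ and hence in $V_\Lambda$. By the claim it lies in one strip. On this separatrix $\pi$ is strictly monotone and commutes with a power of $f$, so it is a homeomorphism onto the side.
\end{demo}

\section{A proof of the classification theorem}

We write $\alpha\sim\beta$ at a point if $\alpha=(1+o(1))\beta$ near it, and along a curve if this holds at each point of the curve. Fix $k$ such that $F=f^k$ and $F'=f'^k$ fix all saddles and have positive multipliers there.

\subsection{Two local lemmas}

\begin{lemm}[Extension across a saddle]\label{ext}
Let $h:V_f\to V_{f'}$ be a conjugacy with $h(\gamma_p)=\gamma_{p'}$. Let $\chi$ be an increasing homeomorphism of $\mathbb R$ with $\chi(\nu_p^kt)=\nu_{p'}^k\chi(t)$. Then $h$ extends continuously to $W^s_p$, by $(0,y)\mapsto(0,\chi(y))$ in the charts, if and only if
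$$u_{p'}\circ h\sim\chi\circ u_p\quad\text{along }\gamma_p .$$
The same holds for $q\in\Omega^{1s}$ and $W^u_q$.
\end{lemm}

\begin{demo}
Put $\lambda=\nu_p^k$ and $\lambda'=\nu_{p'}^k$. Assume the relation, and let $z_n=(x_n,y_n)\to(0,y)$ with $x_n\neq0$ and $y$ small. Choose $m_n\to\infty$ so that $F^{m_n}(z_n)$ approaches a fixed compact subset of $\gamma_p$, which lies well inside the chart together with its $h$-image. In particular, $z_n\in V_f$ for large $n$. Then
$$hF^{m_n}(z_n)=\bigl(O(1),\,(1+o(1))\chi(\lambda^{m_n}y_n)\bigr).$$
Applying $F'^{-m_n}$ gives $h(z_n)=(o(1),(1+o(1))\chi(y_n))\to(0,\chi(y))$. Iteration carries continuity to the rest of $W^s_p$.

Conversely, suppose $h$ extends in this way, and let $z_n\notin\gamma_p$ tend to a point of $\gamma_p$. Fix a small $\varepsilon>0$. Choose $m_n\to\infty$ so that $F^{-m_n}(z_n)=(x_n,y_n)$ with $\lambda\varepsilon\le|y_n|\le\varepsilon$. Then $x_n\to0$, so the second coordinate of $h(x_n,y_n)$ is $\chi(y_n)+o(1)=(1+o(1))\chi(y_n)$. Multiplying by $\lambda'^{m_n}$ gives the relation. For $q$, use the inverse maps.
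\end{demo}

\begin{lemm}[Cross or fold]\label{fold}
Near a point $a\in\gamma_p\cap\gamma_q$ there are continuous functions $v,w$ with the following properties.

1) At $a$ we have $v\sim u_p$ and $w\sim u_q$. Moreover, $v=u_p$ near $\gamma_p\setminus a$ and $w=u_q$ near $\gamma_q\setminus a$.

2) If $a\notin\mathcal A$, then $(v,w)$ is a topological chart.

3) If $a\in\mathcal A$, there is a topological chart $(s,v)$ in which $v=\tau_aw+\epsilon|s|$, where $\epsilon=\pm1$.
\end{lemm}

\begin{demo}
At a transverse intersection take $v=u_p$ and $w=u_q$. At a tangency, use a $C^1$ chart $(s,u)$ centred at $a$ with $u=u_p$. The curve $\gamma_q$ is the graph of $\beta(s)=Cs^n(1+o(1))$. Also $\partial_u(\tau_au_q)=1+o(1)$, and so $\tau_au_q\sim u-\beta(s)$ at $a$. On each vertical line set
$$v=u\quad\text{if } |u-\beta|\ge|\beta|/2,\qquad\quad v=Cs^n+\tau_au_q\quad\text{if } |u-\beta|\le|\beta|/4,$$
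and let $v$ be affine on the two remaining segments. At the ends of these segments $v=u+o(\beta)$. Therefore $v$ is continuous and $\partial_uv=1+o(1)$ on all pieces, so $(s,v)$ is a chart.

Put $w=(v-Cs^n)/\tau_a$. Since $v$ vanishes at $u=0$ and $w$ at $u=\beta$, the estimate on $\partial_uv$ gives 1). Finally, $v-\tau_aw=Cs^n$. For odd $n$ this gives 2). For even $n$ it gives 3), after replacing $s$ by $|C|\,|s|^n\operatorname{sgn}s$.
\end{demo}

In case 3), $\epsilon$ is the sign of $u_p$ on $\gamma_q\setminus a$, and $-\epsilon\tau_a$ has the sign of $u_q$ on $\gamma_p\setminus a$. So a homeomorphism that preserves the signs of $u_p$ and $u_q$ also preserves $\epsilon$ and the sign of $\tau_a$.

\subsection{Conjugate diffeomorphisms have equivalent schemes}

\begin{demo}
Let $h$ be a conjugacy, and orient the surfaces so that $h$ preserves orientation. Then $\varphi=h|_{V_f}$ satisfies condition 1) of Definition~\ref{eqv}. It satisfies 2) with $\psi$ induced by $h$ and $\theta=h|_L$.

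In the charts, $h$ acts on $W^s_p$ and $W^u_q$ by homeomorphisms $\chi_p$ and $\chi_q$ of $\mathbb R$, as in Lemma~\ref{ext}. We make them increasing by choosing the signs of the $u_{\sigma'}$. The two functions
$$r\mapsto\ln|\chi_\sigma(\pm e^r)|-\rho_\sigma r$$
are continuous and periodic. In particular, $\chi_\sigma$ preserves the relation $\sim$. Let $\Phi_\sigma$ be half the sum of these two functions, and let $\ln c_\sigma$ be the mean value of $\Phi_\sigma$.

Take $a\in\mathcal A\cap\gamma_p\cap\gamma_q$, and put $\tau=\tau_a$, $\tau'=\tau_{h(a)}$. By Lemmas~\ref{ext} and~\ref{fold},
$$v'\circ h\sim\chi_p\circ v,\qquad w'\circ h\sim\chi_q\circ w\qquad\text{at }a.$$
Changing the signs of both $u_\sigma$ and $u_{\sigma'}$ does not affect $\Phi_\sigma$, so we may assume that $\epsilon=\epsilon'=1$ and $\tau,\tau'>0$. Then $v\ge\tau w$ near $a$, with equality on the line $s=0$, and likewise near $h(a)$.

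Let $t$ be small, of either sign. Take the point with $s=0$ and $w=t$. The inequality $v'\ge\tau'w'$ at its image gives
$$(1+o(1))\chi_p(\tau t)\ge\tau'\chi_q(t).$$
Along the curve $h^{-1}\{s'=0\}$ the function $w$ vanishes only at $a$, where it changes sign. At a point of this curve with $w=t$ we get
$$\chi_p(\tau t)\le\chi_p(v)=(1+o(1))\tau'\chi_q(t).$$
Hence $\chi_p(\tau t)\sim\tau'\chi_q(t)$ at $t=0$. Taking logarithms at $t=\pm e^r$ and adding, we obtain
$$(\rho_p-\rho_q)r+\Phi_p(r+\ln\tau)-\Phi_q(r)\longrightarrow\ln\tau'-\rho_p\ln\tau\qquad(r\to-\infty).$$
The functions $\Phi_\sigma$ are bounded, so $\rho_p=\rho_q$, which is condition 3). Averaging over $r\in[-T,0]$ and letting $T\to\infty$ now gives (\ref{cob}), and hence condition 4).
\end{demo}

\subsection{Diffeomorphisms with equivalent schemes are conjugate}

We shall use one fact from the topology of manifolds.

\begin{stat}[Uniqueness of collars, \cite{Ar}]\label{collar}
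Let $S$ be a compact surface, and let $\kappa$ be a homeomorphism between neighbourhoods of $\partial S$ which is the identity on $\partial S$. Then some isotopy of $S$, fixed on $\partial S$, joins the identity to a homeomorphism that equals $\kappa$ near $\partial S$.
\end{stat}

An isotopy of $\partial S$ extends over a collar. So if $\kappa|_{\partial S}$ is merely joined to the identity by a given isotopy, the conclusion holds with an isotopy of $S$ extending the given one.

\medskip
\begin{demo}
Let $\varphi$ be as in Definition~\ref{eqv}.

{\bf Step 1. The transverse maps.} The map $\varphi$ preserves the orientation of the surface and the direction of motion on each separatrix. It therefore preserves the sign of $u_\sigma$ along both components of $\gamma_\sigma$, or reverses it along both. Choose the sign of $u_{\sigma'}$ so that it is preserved. The signs in (\ref{hom}) are then the same for $f$ and $f'$. With $c_\sigma$ from (\ref{cob}), constant on orbits, set
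$$\chi_\sigma(t)=c_\sigma|t|^{\rho_\sigma}\operatorname{sgn}t .$$
Then $\chi_{f(\sigma)}(\pm\nu_\sigma t)=\pm\nu_{\sigma'}\chi_\sigma(t)$. By (\ref{cob}) and the remark after Lemma~\ref{fold},
\begin{equation}\label{match}
\chi_p(\tau_at)=\tau_{\varphi(a)}\chi_q(t)\qquad\text{for }a\in\mathcal A\cap\gamma_p\cap\gamma_q .
\end{equation}
We shall construct a conjugacy $h:V_f\to V_{f'}$ that extends to the non-trivial basic sets and satisfies
\begin{equation}\label{goal}
h(\gamma_\sigma)=\gamma_{\sigma'},\qquad u_{\sigma'}\circ h\sim\chi_\sigma\circ u_\sigma\ \text{ along }\gamma_\sigma .
\end{equation}
This property is invariant under iteration, so each choice below is made for one object in an orbit and then spread by $f$ and $f'$. By Lemma~\ref{strips}, the sets $V_\Lambda$ of the non-trivial attractors and repellers are disjoint unions of components of $V_f$, and $\varphi(V_\Lambda)=V_{\Lambda'}$. We treat them separately from the union $V_0$ of the other components.

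{\bf Step 2. Non-trivial basic sets.} Let $\Lambda$ be an attractor; repellers are dual. By condition 2), $f$ and $f'$ permute the boundary points in the same way, so $L$ and $L'$ have the same period. Hence $\theta$ spreads to a conjugacy $\Lambda\to\Lambda'$, and $\varphi(\ell_b)=\ell_{b'}$ for all $b$, where $b'=\theta(b)$. Put $\chi_b(t)=t^{\ln\nu_{b'}/\ln\nu_b}$ for $t\ge0$.

The strip $D_b$ is the component of $V_\Lambda\setminus\bigcup\ell$ that adjoins $\ell_b$ on a definite side. Since $\varphi$ preserves orientation, it maps $D_b$ to $D_{b'}$. It also matches the saddle separatrices in these strips, in their order counted from $e_b$ and $e_{b'}$.

By Lemma~\ref{strips}, these separatrices and the two sides of $D_b$ are disjoint sections of $\pi$. Each section has its own function $u$ and its own map $\chi$. By transversality, $u$ is strictly monotone along the gaps near the section, so $(\pi,u)$ are coordinates there. Near each section define $h$ by
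\begin{equation}\label{leaf}
\pi'\circ h=\theta\circ\pi,\qquad u'\circ h=\chi\circ u .
\end{equation}
On both sides of the strip this agrees with $\theta$. It is increasing along the gaps, because $\varphi$ preserves the order of the sections and the signs of the $u_\sigma$.

Modulo its first return map, the closed strip is a product $S^1\times[0,1]$ fibred by the gaps. Keep (\ref{leaf}) on thin disjoint bands around the sections, with disjoint images, and extend it affinely over the fibre segments between the bands. Lifting gives an equivariant homeomorphism $h:D_b\to D_{b'}$.

Near $b$, let $\pi_b$ be the projection to $W^u_b$ along local stable manifolds. A point close to $b$ with $u_b>0$ and $\pi_b\ne b$ has a forward iterate in the band along one of the unstable separatrices of $b$. By equivariance, $h$ has the form $(\pi_b,u_b)\mapsto(\theta\circ\pi_b,\chi_b\circ u_b)$ at all such points. This formula extends $h$ across $\ell_b$, and we obtain a conjugacy $V_\Lambda\to V_{\Lambda'}$ satisfying (\ref{goal}).

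It remains to check that $\theta$ extends $h$ continuously. Let $z_n\in V_\Lambda$ tend to $x\in\Lambda$. Write $z_n=f^{m_n}(y_n)$ with $m_n\to+\infty$ and, passing to a subsequence, $y_n\to y\in V_\Lambda$. If $y$ lies in a strip, put $x_n=\pi(y_n)$. If $y\in\ell_b$, we may take $y$ close to $b$ and put $x_n=\pi_b(y_n)$. The stable arcs from $x_n$ to $y_n$ and from $\theta(x_n)$ to $h(y_n)$ have bounded lengths, so the lengths of their $m_n$-th iterates tend to zero. Thus $f^{m_n}(x_n)\to x$ and $\lim h(z_n)=\lim\theta(f^{m_n}(x_n))=\theta(x)$.

{\bf Step 3. A neighbourhood of the remaining separatrices.} Let $\Gamma=V_0\cap\bigcup\gamma_\sigma$. It is a graph whose vertices are the heteroclinic points, together with one marked orbit on each orbit of separatrices that has no such points. Its projection $\hat\Gamma$ is a finite graph. We define a map $h_0$ near $\Gamma$.

Near a vertex $a\in\gamma_p\cap\gamma_q$, use Lemma~\ref{fold} at $a$ and at $\varphi(a)$, and require
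$$v'\circ h_0=\chi_p\circ v,\qquad w'\circ h_0=\chi_q\circ w .$$
If $a\notin\mathcal A$, this defines a local homeomorphism. If $a\in\mathcal A$, then $(v,w)$ is a chart on each half $\pm s\ge0$, with values in the half-plane $\epsilon(v-\tau_aw)\ge0$. By (\ref{match}), $\chi_p\times\chi_q$ maps this half-plane onto the corresponding one for $\varphi(a)$. So $h_0$ is defined on each half, and the two definitions agree on $s=0$. Of the two ways to match the halves, we take the one in which $\varphi$ matches the two thin sectors between $\gamma_p$ and $\gamma_q$. In both cases $h_0$ acts on the four half-edges at $a$ as $\varphi$ does, since $\varphi$ preserves the signs of $u_p$ and $u_q$.

At a marked vertex, take charts $(s,u_\sigma)$ and $(s',u_{\sigma'})$ centred at it and at its image, directed by the dynamics. Set $h_0(s,u)=(s,\chi_\sigma(u))$.

Now take charts $(s,u_\sigma)$ and $(s',u_{\sigma'})$ along an edge $E\subset\gamma_\sigma$ and along $\varphi(E)$. Choose interior points $s_0<s_1$ close to the ends of $E$. By Lemma~\ref{fold}, near these points
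$$h_0(s,u)=(\alpha(s,u),\chi_\sigma(u)),$$
where $\alpha$ increases in $s$ and $\alpha(s_0,u)<\alpha(s_1,u)$. Extend $\alpha$ affinely in $s$ over $[s_0,s_1]$.

The resulting equivariant map $h_0$ is a local homeomorphism. It satisfies (\ref{goal}), at the vertices by item 1) of Lemma~\ref{fold}. Its projection is injective on the compact set $\hat\Gamma$, and hence on a neighbourhood of $\hat\Gamma$.

{\bf Step 4. Extension to $V_0$.} The map $\kappa=\varphi^{-1}h_0$ fixes the vertices and preserves every edge and both of its sides. Join the identity to $\kappa|_{\hat\Gamma}$ by a linear isotopy on each edge. Cut $V_0/f$ along $\hat\Gamma$, apply Statement~\ref{collar} with this isotopy on the boundary, and glue back.

Lift the resulting isotopy to $V_0$, starting at the identity. Its final map $\kappa_1$ commutes with $f$. Near $\Gamma$ it equals $\kappa$, because both are lifts of the same map and both fix the vertices. So $h=\varphi\kappa_1$ is a conjugacy on $V_0$ satisfying (\ref{goal}).

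{\bf Step 5. Extension to $M^2$.} By (\ref{goal}) and Lemma~\ref{ext}, $h$ extends continuously to all the manifolds $W^s_p$ and $W^u_q$. By Step 2 it extends to the non-trivial basic sets. The same arguments apply to $h^{-1}$, with $\chi_\sigma^{-1}$ and $\theta^{-1}$. We thus have a homeomorphism between the complements of the sinks and sources. These finitely many points are the ends of the punctured surfaces, so $h$ extends to them as well. By continuity, $hf=f'h$ everywhere. Theorem~\ref{main} is proved.
\end{demo}

\section{A closed chain of four tangencies}

{\bf Proof of Theorem \ref{example}}

\medskip
\begin{demo}
Take a Morse function on $S^2$ with a connected regular level. Let it have three maxima and two saddles $p_1,p_2$ above this level, and three minima and two saddles $q_1,q_2$ below it. Let $f_0$ be the time-one map of a descending gradient flow without saddle connections, with all ratios $\ln\lambda_{p_i}/\ln\mu_{q_j}$ irrational.

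The trajectories through the level fill an annulus with coordinates $(\vartheta,t)\in\mathbb R/\mathbb Z\times\mathbb R$, in which $f_0(\vartheta,t)=(\vartheta,t+1)$. The unstable separatrices of the $p_i$ and the stable separatrices of the $q_j$ are eight lines $\vartheta=\mathrm{const}$. Choose $\vartheta$ so that the sixteen differences between a stable and an unstable line are distinct. For each pair $(i,j)$, select one of its four differences $d_{ij}\in(0,1)$.

Let $\eta(t)$ be a sum of four smooth bumps with disjoint supports in $(0,1)$. They are to have non-degenerate maxima $d_{ij}$ and no other critical values except $0$. Set
$$\xi(\vartheta,t)=(\vartheta+\eta(t),t),\qquad f_1=\xi f_0 .$$
In the fundamental annulus $K=\{0\le t\le1\}$, the stable separatrices of $f_1$ are the same lines, while the unstable ones are graphs $\vartheta=\mathrm{const}+\eta(t)$. So $W^u_{p_i}$ and $W^s_{q_j}$ have exactly one tangency $a_{ij}$ in $K$, and it is quadratic.

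The non-wandering set is unchanged and there are no cycles. The manifolds $W^s_{p_i}$ and $W^u_{q_j}$ contain no heteroclinic points, and a short transversal at $a_{ij}$ meets the separatrices only at $a_{ij}$. By Statement~\ref{finite}, $f_1\in\Psi^*$.

For $r>0$, let $\zeta_r$ be a diffeomorphism supported in a small disc around $a_{11}$. We require that it fix $W^u_{p_1}$ pointwise and stretch the normal direction at $a_{11}$ by the factor $r$, with $\zeta_1=\mathrm{id}$. The map $f_r=\zeta_rf_1\in\Psi^*$ has the same multipliers as $f_1$ and the same separatrices in $K$. On $K$, the functions $u_{q_j}$ are unchanged and $u_{p_1}$ is replaced by $u_{p_1}\circ\zeta_r^{-1}$. So $\tau_{a_{11}}$ is divided by $r$, and the other three numbers $\tau_{a_{ij}}$ stay the same.

The identity of $K$ extends to a conjugacy $V_{f_1}\to V_{f_r}$ that preserves the orientation and all the curves. Each pair of saddles has a single orbit of tangency, so conditions 4) and 5) of \cite[Definition 7]{GPS} impose nothing. There are no non-trivial basic sets. Hence all the schemes are equivalent in the sense of \cite{GPS}, with (ii) satisfied.

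On the other hand, a conjugacy between $f_1$ and $f_r$ takes the closed chain $a_{11},a_{12},a_{22},a_{21}$ to a chain with one point on each of the four orbits of tangency of $f_r$. There are countably many such chains. For each of them, the necessary condition 4) of Definition~\ref{eqv} has the form $\pm\ln r=\mathrm{const}$. So $f_r$ is conjugate to $f_1$ for at most countably many $r$.
\end{demo}

\end{document}
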